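\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ho}{\hat{H}}
\newcommand{\nub}{\nu_\mathrm{b}}
\newcommand{\nur}{\nu_\mathrm{r}}
\newcommand{\nut}{\nu_\mathrm{t}}
\newcommand{\nul}{\nu_\mathrm{l}}

\begin{document}

\title{Uniform and programmable magnetic flux in rigidly shaken lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homogeneous periodic force, combined with a static potential, creates uniform as well as freely patterned magnetic flux for spinless particles in square and hexagonal lattices. For the square lattice we determine how much tunneling this must cost in the high-frequency limit. Sinusoidal shaking realizes the Hofstadter model at $1/4$ and $1/3$ of a flux quantum with $0.548$ times the bare tunneling, and the optimum over all static potentials and waveforms is $0.555$. For $p/q$ flux quanta through each of $L\times L$ plaquettes the optimum is of order $[\log\min(q,L)]^{-1/2}$. For $q$ a power of two, one fixed waveform produces every pattern of fluxes in steps of $2\pi/q$, with a tunneling of the optimal order $q^{-1/2}$ at any system size.
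\end{abstract}

\maketitle

A magnetic field acts on a particle in a lattice through the Peierls phases of its tunneling amplitudes. Imprinting such phases on neutral atoms gives access to Hofstadter bands and quantum Hall states, and periodic driving is a standard way to do so \cite{Cooper2019}. The simplest drive is a rigid motion of the whole lattice. Struck \emph{et al.} showed that it yields a tunable Peierls phase, and staggered flux through triangular plaquettes \cite{Struck2012,Struck2013}. They also noted its main limitation: parallel bonds acquire equal phases, so that square and hexagonal plaquettes enclose no flux. Later work obtained Haldane-type models from rigid shaking, with zero net flux \cite{Hauke2012,Jotzu2014}. Uniform and patterned fields have instead relied on drives that vary in space, such as oscillating quadrupoles and superlattices \cite{Sorensen2005,Hauke2012}, shaking with a row-dependent phase \cite{Kolovsky2011,Creffield2016}, running waves \cite{Bermudez2011,Aidelsburger2013,Miyake2013}, and fast control of individual sites or bonds \cite{Wang2018,Kum2026,Friese2026,Deters2026}.

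Here we show that the drive needs no spatial structure. A rigid motion produces uniform and patterned fields once the structure is placed in a \emph{static} potential. We give protocols with exactly equal tunneling strength on all bonds, and we prove bounds, valid for every static potential and every waveform, which these protocols meet exactly or up to constant factors.

The role of the static potential is to make parallel bonds respond to different harmonics of the same motion. Resonant shaking with static offsets was formulated by Hauke \emph{et al.} \cite{Hauke2012}, the work closest to ours, although for spinless particles in the square lattice they turned to an oscillating superlattice. Selecting bonds by frequency is also familiar from laser-coupled and synthetic lattices \cite{Gerbier2010,Manovitz2020,Wang2026}. To our knowledge, neither uniform flux from a homogeneous force nor its cost in tunneling has been obtained before.

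We start from bosons or fermions in a square lattice of spacing $d$, with sites $i=(m,n)$ and $L\times L$ plaquettes, $2\le L\le\infty$:
\begin{align}
\Ho(t)={}&-J\sum_{\la ij\ra}\hat a_i^\dag\hat a_j^{\phantom\dag}+\Ho_\text{on-site}\nonumber\\
&+\sum_i\big[\hbar\omega u_i-\bm F(t)\cdot\bm r_i\big]\hat n_i .
\end{align}
The term $\Ho_\text{on-site}$ depends only on the occupations $\hat n_i$. The integers $u_i$ define the static potential, which we call the \emph{mask}. The force $\bm F$ is bounded, has zero mean, and has a period $T$ that is a multiple of $2\pi/\omega$. It is thus the inertial force in a lattice moving on a closed orbit.

Let $s=\omega t$, $\kappa_\mu=(d/\hbar)\int^t\rd t'F_\mu(t')$ and $f_\mu=\re^{-\ri\kappa_\mu}$ for $\mu=x,y$. We orient each bond $i\to j$ along $+x$ or $+y$ and call $\nu=u_j-u_i$ its \emph{offset}. Removing mask and force by a gauge transformation multiplies $\hat a_j^\dag\hat a_i^{\phantom\dag}$ by $\re^{\ri\nu s}f_\mu(s)$. At high frequency the dynamics follows the time-averaged Hamiltonian $\Ho_\text{eff}$, whose tunneling parameters are \cite{Hauke2012}
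\begin{equation}
\label{eq:g}
J^\text{eff}=Jg_\mu(\nu),\qquad g_\mu(\nu)=\la\re^{\ri\nu s}f_\mu(s)\ra ,
\end{equation}
where $\la\cdot\ra$ is the average over a period. All results below refer to $\Ho_\text{eff}$. With $\theta_\mu=\arg g_\mu$, a plaquette whose bottom, right, top and left bonds have offsets $\nub,\nur,\nut,\nul$ encloses the flux
\begin{equation}
\label{eq:flux}
\Phi=\theta_x(\nub)+\theta_y(\nur)-\theta_x(\nut)-\theta_y(\nul)
\end{equation}
modulo $2\pi$. The offsets obey $\nub+\nur=\nut+\nul$.

We define the \emph{efficiency} $\eta$ of a protocol as the infimum of $|J^\text{eff}|/J$ over all bonds. Let $\eta^*(\phi,L)$ be the supremum of $\eta$ over all masks and forces that give the flux $\phi$ in every plaquette.

The efficiency is limited because all parallel bonds share one function of unit modulus. Let $S_\mu$ be the set of offsets along $\mu$. For any trigonometric polynomial $P(s)=\sum_{\nu\in S_\mu}\alpha_\nu\re^{\ri\nu s}$, equation (\ref{eq:g}) gives
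\begin{equation}
\label{eq:dual}
\Big|\sum_\nu\alpha_\nu g_\mu(\nu)\Big|=|\la Pf_\mu\ra|\le\la|P|\ra ,
\end{equation}
and Bessel's inequality gives
\begin{equation}
\label{eq:parseval}
\eta^2\,|S_\mu|\le1 .
\end{equation}
Conversely, any finite list of amplitudes that satisfies (\ref{eq:dual}) with a margin is produced exactly by some force (see Appendix). A good mask must therefore create the field from few distinct offsets.

Three offsets suffice for a quarter and a third of a flux quantum. Let $\kappa_x$ be an odd function of $\sin s$, and let the motion along $y$ be a delayed copy, $\kappa_y(s)=\kappa_x(s-\gamma)$. Then
\begin{gather}
g_x(0)=\la\cos\kappa_x\ra,\qquad g_x(\pm1)=\pm\la\sin s\,\sin\kappa_x\ra,\nonumber\\
g_y(\nu)=\re^{\ri\nu\gamma}g_x(\nu).\label{eq:three}
\end{gather}
Take $g_x(0),g_x(1)>0$ and a mask with values $0$ and $1$. Equation (\ref{eq:flux}) becomes
\begin{equation}
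\label{eq:simple}
\Phi=\gamma(\nur-\nul)+\pi N_- ,
\end{equation}
where $N_-$ counts the edges with offset $-1$. Table \ref{tab} evaluates this for three masks. Mask A gives the uniform flux $\pm\pi/2$ at $\gamma=\pm\pi/2$, mask B gives $\pm2\pi/3$ at $\gamma=\pm2\pi/3$, and mask C gives $\pi$ at $\gamma=\pi/2$.

\begin{table}[b]
\caption{\label{tab} Masks with two levels and all the plaquettes they contain.}
\begin{ruledtabular}
\begin{tabular}{llcc}
 & $u=1$ if & $(\nub,\nur,\nut,\nul)$ & $\Phi$\\
\hline
A & $m,n$ both even & $(-1,0,0,-1)$, $(0,1,1,0)$ & $\gamma$\\
 & & $(1,-1,0,0)$, $(0,0,-1,1)$ & $\pi-\gamma$\\
B & $3$ divides $m+n$ & $(-1,0,0,-1)$, $(0,1,1,0)$ & $\gamma$\\
 & & $(1,-1,-1,1)$ & $-2\gamma$\\
C & $m+n$ even & $\pm(1,-1,-1,1)$ & $\mp2\gamma$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For sinusoidal shaking, $\kappa_x=K\sin s$, the amplitudes are the Bessel functions $\mathcal J_0(K)$ and $\mathcal J_1(K)$. They coincide at $K\approx1.435$, where $\eta\approx0.548$. Raising one site in four by $\hbar\omega$ and moving the lattice on a circle therefore realizes the isotropic Hofstadter model at quarter flux. Its tunneling is close to the value $\max\mathcal J_1\approx0.582$ that limits the assisted bonds of the sinusoidal running-wave scheme \cite{Aidelsburger2013,Miyake2013}, and its flux is insensitive to errors in $K$. The raised sites act like the chiral resonators of the microwave lattice in Ref.~\cite{Owens2018}.

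These masks are the best possible. We prove in the Appendix that for all $L\ge2$
\begin{gather}
\eta^*(\pi,L)=2/\pi,\nonumber\\
\eta^*(\pm\pi/2,L)=\eta^*(\pm2\pi/3,L)=\eta_3,\label{eq:R1}\\
\eta_3=\min_{\lambda>0}\frac{\la\sqrt{1+\lambda^2\sin^2s}\,\ra}{1+\lambda}\approx0.555,\nonumber
\end{gather}
and that $\eta^*(\phi,L)\le\eta_3$ for every $\phi\neq0,\pi$. The value $\eta_3$ is attained by $\kappa_x=\arctan(\lambda\sin s)$ with $\lambda\approx2.66$. This profile is known in diffractive optics as the optimum triplicator of Gori \emph{et al.} \cite{Gori1998}. Equation (\ref{eq:R1}) adds that no other static potential, periodic or not, can do better.

We now turn to a general flux $\phi\ne0$. Write $\phi=2\pi p/q$ in lowest terms, with $q=\infty$ if $\phi/2\pi$ is irrational. Mask B has a direct extension $u=U(m+n)$ with $U(l+1)-U(l)\equiv l\pmod q$. Since $\nub=\nul$ and $\nut=\nur$, the delay $\gamma=\phi$ gives the flux $\phi$ for any waveform with non-zero amplitudes. This requires $q$ offsets, just as the Landau gauge requires $q$ distinct phases, so that $\eta\le q^{-1/2}$. Our central result is that the unavoidable loss is only logarithmic. With $M=\min(q,L)$,
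\begin{equation}
\label{eq:R2}
\frac{1}{9\sqrt{\log_2(16M)}}\le\eta^*(\phi,L)\le\frac{1}{\sqrt{\log_5M}} .
\end{equation}
On the infinite lattice, rigid shaking thus reaches every rational flux and no irrational one. On a finite lattice, one mask serves for all $\phi$, and the field is tuned through the waveform alone, with an efficiency of order $(\log L)^{-1/2}$.

The mask behind the lower bound is a binary counter, of the kind used in tile self-assembly \cite{Rothemund2000}. Each row displays its own number in about $\log_2M$ binary digits, repeated along $x$. The horizontal bonds store the growing vector potential digit by digit, and the vertical bonds transmit the carries. All plaquettes then receive the same flux from only $O(\log M)$ offsets. The height of the mask and the peak of $|\bm F|d$ are $O(\log^2M)$ in units of $\hbar\omega$. The upper bound follows because every mask needs more than $\log_5M$ offsets in one direction. Both proofs are given in the Appendix.

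The mask can also program each plaquette separately. Let $q\ge2$ now be a power of two and let $L$ be finite. The Appendix shows that there is a force, depending only on $q$, with
\begin{equation}
\label{eq:R3}
g_x(\nu)=g_y(\nu)=\frac{\re^{\ri\pi\nu^2/(2q)}}{6\sqrt q}\qquad\text{for }|\nu|<2q .
\end{equation}
Choose $u=2v+(m\bmod2)$ with $v(m,n)\in\{0,\dots,q-1\}$, and number the corners of a plaquette $1$ to $4$ counterclockwise from the lower left. Equation (\ref{eq:flux}) factorizes:
\begin{align}
\Phi&=\frac{\pi}{2q}\big(\nub^2+\nur^2-\nut^2-\nul^2\big)\nonumber\\
&=\frac{2\pi}{q}(u_2-u_4)(v_2+v_4-v_1-v_3).
\end{align}
The factor $u_2-u_4$ is odd, hence invertible modulo $q$. Any prescribed multiple of $2\pi/q$ is therefore obtained for exactly one value of $v_3$. Setting $v=0$ on the left and lower edges and filling in the mask row by row produces \emph{any} pattern of such fluxes, with $|J^\text{eff}|=J/(6\sqrt q)$ on all bonds and for all $L$.

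This is optimal up to the factor 6. Among the $q^{L^2}$ patterns, the fraction that can be produced with $\eta>q^{-1/2}$ tends to zero as $L\to\infty$. This holds even if the waveform is adapted to the pattern and flux errors below $\pi/q$ are tolerated (see Appendix).

All of these fields can be transferred to the hexagonal lattice. Let $\bm d_1,\bm d_2,\bm d_3$ be its bond vectors, and give the two ends of each $\bm d_3$ bond the same $u$. Contracting these bonds leaves a square lattice whose plaquettes are the hexagons. The two $\bm d_3$ bonds of a hexagon are traversed in opposite senses and their phases cancel, so (\ref{eq:flux}) still holds. Circular shaking gives $\kappa_\mu=K\sin[s-2\pi(\mu-1)/3]$, which is the delay $\gamma=2\pi/3$. Mask B then yields the flux $2\pi/3$ through every hexagon, with $|J^\text{eff}|\approx0.548J$ in all three directions. The protocols behind (\ref{eq:R2}) and (\ref{eq:R3}) carry over with one third of their efficiency (see Appendix).

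We have assumed a single band, and a mask that leaves the bare tunneling and the site positions unchanged. The protocols of Table \ref{tab} need only one energy step $\hbar\omega$ and one shaking frequency. The counter mask, in contrast, has large prefactors, and its offsets would exceed the band gap of a typical optical lattice. It settles the scaling of $\eta^*$, while the constant in (\ref{eq:R2}) remains open. Drives with spatial structure are not subject to our bounds and can give larger tunneling.

Since the motion is rigid and no internal state is involved, the same masks apply to other lattices driven as a whole, such as helical waveguide arrays with detuned guides.

\section{Appendix}

\subsubsection{HIGH-FREQUENCY LIMIT:}

After the gauge transformation, mask and force enter the Hamiltonian $\Ho'(t)$ only through phases, so their size does not affect the averaging. For one particle and $\Ho_\text{on-site}=0$, both $\Ho'$ and $\Ho_\text{eff}$ have norm at most $4J$. The periodic operator $\hat W(t)=\hbar^{-1}\int_0^t\rd t'(\Ho'-\Ho_\text{eff})$ then has norm at most $4JT/\hbar$. The two propagators obey $\hat U_\text{eff}^\dag\hat U-1=-\ri\int_0^t\rd t'\,\hat U_\text{eff}^\dag(\partial_{t'}\hat W)\hat U$, and integration by parts gives
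\begin{equation}
\|\hat U(t)-\hat U_\text{eff}(t)\|\le\frac{4JT}{\hbar}\Big(1+\frac{8Jt}{\hbar}\Big)
\end{equation}
for every mask, force and $L$. The condition $JT/\hbar\ll\eta$ thus suffices on the effective tunneling time $\hbar/(\eta J)$.

\subsubsection{WAVEFORM SYNTHESIS:}

Let $S$ be a set of integers in $[-D,D]$, with $D\ge1$ an integer. Let $c_\nu$, $\nu\in S$, be target amplitudes, not all zero. Suppose that for some $\rho<1$
\begin{equation}
\label{eq:crit}
\Big|\sum_\nu\alpha_\nu c_\nu\Big|\le\rho\,\la|P|\ra\quad\text{for all }P=\sum_{\nu\in S}\alpha_\nu\re^{\ri\nu s}.
\end{equation}
We construct a force component of zero mean and period $4\pi/\omega$ with $g(\nu)=c_\nu$ on $S$ and $|F|d\le C_\rho D\hbar\omega$, where $C_\rho$ depends only on $\rho$. We use Bernstein's inequality: a trigonometric polynomial of degree $D$ satisfies $\|P'\|\le D\|P\|$, both in the supremum norm and in the norm $\la|\cdot|\ra$ \cite{Zygmund}.

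The first step parallels the design of phase gratings \cite{Romero2007}. Let $P_0$ minimize $\la|P|\ra$ subject to $\sum\alpha_\nu c_\nu=1$. By (\ref{eq:crit}), $\la|P_0|\ra\ge1/\rho$. Since $P_0$ has finitely many zeros per period, the derivative of $\la|P|\ra$ at $P_0$ in a direction $X$ is $\mathrm{Re}\la X\bar P_0/|P_0|\ra$. It vanishes for $X=\re^{\ri\nu s}-c_\nu P_0$ and for $\ri X$, which both preserve the constraint. Hence $h_0=\bar P_0/(|P_0|\la|P_0|\ra)$ satisfies $\la\re^{\ri\nu s}h_0\ra=c_\nu$ and $|h_0|\le\rho$.

Next we smooth $h_0$. With $\mathcal D_B=\sum_{|k|\le B}\re^{\ri ks}$, the de la Vall\'ee Poussin kernel $V=\mathcal D_B\mathcal D_{B+D}/(2B+1)$ has Fourier coefficients equal to $1$ on $[-D,D]$. The Cauchy--Schwarz inequality gives $\la|V|\ra\le\sqrt{1+D/B}$. Fix an integer ratio $B/D$, depending only on $\rho$, such that $\rho'=\rho\sqrt{1+D/B}<1$. The convolution $h=V*h_0$ has degree at most $D'=2B+D$, obeys $|h|\le\rho'$, and retains the amplitudes $c_\nu$.

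Finally we pass to unit modulus by a M\"obius map. Put $N=3D'+1$ and $z=z_0\re^{\ri N|s|}$ for $|s|\le2\pi$, with $|z_0|=1$, and set
\begin{equation}
\label{eq:moebius}
f=\frac{h+z}{1+\bar hz}=h+(1-|h|^2)\sum_{k\ge1}(-\bar h)^{k-1}z^k .
\end{equation}
On each half of the interval, the $k$th term contains only frequencies of modulus at least $kN-(k+1)D'>D$. Therefore $\la\re^{\ri\nu s}f\ra=c_\nu$ exactly. Moreover $f=\re^{-\ri\kappa}$ with the real phase
\begin{equation}
\kappa=-N|s|-\arg z_0+2\arg(1+\bar hz).
\end{equation}
As $\mathrm{Re}(1+\bar hz)>0$, this phase is continuous and takes equal values at $s=\pm2\pi$. Its periodic extension defines a force $F=(\hbar\omega/d)\,\rd\kappa/\rd s$ of zero mean. Bernstein's inequality gives $|\rd\kappa/\rd s|\le N+2(N+D')/(1-\rho')\le C_\rho D$.

\subsubsection{EXACT OPTIMA:}

Let $R(\lambda)$ be the function minimized in (\ref{eq:R1}). It tends to $1$ for $\lambda\to0$ and to $2/\pi$ for $\lambda\to\infty$, while $R(2)\le1/\sqrt3<2/\pi$ by concavity of the square root. The minimum is therefore attained. For $\kappa_x=\arctan(\lambda\sin s)$, equation (\ref{eq:three}) gives
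\begin{equation}
R=\frac{g_x(0)+\lambda g_x(1)}{1+\lambda},\qquad \frac{\rd R}{\rd\lambda}=\frac{g_x(1)-g_x(0)}{(1+\lambda)^2}.
\end{equation}
At the minimum $g_x(0)=g_x(1)=\eta_3$, so masks A and B reach $\eta_3$. Mask C has only the offsets $\pm1$, and $g_x(1)\to2/\pi$ for $\lambda\to\infty$. The numerical value of $\eta_3$ follows from $R=2E(k)/[\pi(k+k')]$, where $E$ is the complete elliptic integral of the second kind, $k'=\sqrt{1-k^2}$ and $\lambda=k/k'$. It agrees with the grating efficiency $3\eta_3^2\approx0.926$ of Ref.~\cite{Gori1998}.

For the upper bounds, consider any protocol with uniform flux $\phi\ne0$. If $\nub=\nut$ in some plaquette, then $\nur=\nul$ and $\Phi=0$. Opposite edges thus always have different offsets. We apply (\ref{eq:dual}), choosing the phases of $\alpha_\nu$ such that $\alpha_\nu g_\mu(\nu)\ge0$. Two offsets with $|\alpha_\nu|=1$ give $2\eta\le\la|1+\re^{\ri s}|\ra=4/\pi$, which settles $\phi=\pi$.

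Suppose that each direction has only two offsets. From one plaquette to the one above it, $\nub$ and $\nut$ are then exchanged. Since $\nul-\nur=\nub-\nut$, so are $\nul$ and $\nur$. The two fluxes are opposite, which forces $\phi=\pi$. For $\phi\ne0,\pi$ we can therefore select three offsets in one direction.

If these are equally spaced, take $|\alpha_\nu|=\lambda/2,\,1,\,\lambda/2$. Then
\begin{equation}
|P|^2=1+\lambda^2\sin^2s'+2\lambda\cos\beta\,\sin s'
\end{equation}
for some constant $\beta$ and a shifted multiple $s'$ of $s$. Pairing $s'$ with $s'+\pi$ and using concavity gives $\la|P|\ra\le(1+\lambda)R(\lambda)$. Hence $\eta\le R(\lambda)$ for all $\lambda$.

Otherwise the six non-zero differences of the three offsets are distinct. For $|\alpha_\nu|=1$, the modulus $y=|P|\in[0,3]$ then has $\la y^2\ra=3$ and $\la y^4\ra=15$. Averaging
\begin{align}
0&\le(2y-3)^2(3-y)(y+6)\nonumber\\
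&=162-243y+99y^2-4y^4
\end{align}
gives $\eta\le\la y\ra/3\le133/243<0.548<\eta_3$. This proves (\ref{eq:R1}) and the bound stated after it.

\subsubsection{COUNTER MASK:}

We prove the lower bound in (\ref{eq:R2}) for finite $M$. Let $Q=2M$, and let $w$ be the smallest even integer with $2^{w-1}\ge Q$, so that $w<\log_2(16M)$. Write $j=m\bmod w$ and $r=n\bmod Q$, and expand $r=\sum_{j=0}^{w-1}2^jb_j(r)$ in binary digits. Note that $b_{w-1}=0$.

\emph{Phases.} Let $j'=(j+1)\bmod w$. For $r<Q-1$ let $\delta_j=b_j(r+1)-b_j(r)$. We assign to the bonds leaving $(m,n)$ the phases
\begin{align}
\theta_x&=w\phi\,2^{j'}\big(b_{j'}(r)-b_j(r)\big),\nonumber\\
\theta_y&=j\phi+w\phi\,2^{j+1}[\delta_j=1]\qquad(r<Q-1),\label{eq:phases}
\end{align}
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. We use the identities $2[\delta=1]-\delta=|\delta|$ and $\delta-[\delta=1]=-[\delta=-1]$. For $r<Q-1$ and $j<w-1$, the plaquette with lower left corner $(m,n)$ encloses
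\begin{equation}
\Phi=\phi+w\phi\,2^{j+1}\big(|\delta_{j+1}|-[\delta_j=-1]\big)=\phi ,
\end{equation}
because digit $j+1$ changes precisely when digit $j$ falls from $1$ to $0$. For $j=w-1$ we have $\delta_j=0$ and $|\delta_0|=1$, so that $\Phi=w\phi|\delta_0|-(w-1)\phi=\phi$.

It remains to treat the reset bonds, which lead from $r=Q-1$ to $r=0$. If $M=L$, the rows $0\le n\le L$ contain none. If $M=q$, we set their phase to zero at $j=0$ and fix the others successively by requiring $\Phi=\phi$. By (\ref{eq:phases}), the phases $\theta_x$ in one period of row $r$ sum to $-w\phi r$. After $w$ steps the reset phase has thus advanced by $w\phi+w\phi(Q-1)=wQ\phi\in2\pi\mathbb Z$, so it depends only on $j$.

\emph{Offsets.} We need a mask in which the direction and offset of a bond determine its phase. Choose a prime $\ell$ with $2w<\ell<4w$ and define the labels
\begin{equation}
\sigma_a=2\ell^2+2\ell a+(a^2\bmod\ell),\qquad 0\le a<2w .
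\end{equation}
They lie in $[2\ell^2,4\ell^2)$. This is the construction of Erd\H{o}s and Tur\'an \cite{Erdos1941}: the sum $\sigma_a+\sigma_{a'}$ determines $a+a'$ and $(a^2+a'^2)\bmod\ell$, and hence the pair $\{a,a'\}$. We set
\begin{equation}
u=b_j(r)+\begin{cases}
0,& m+n\text{ odd},\\
3\sigma_j,& m+n\text{ even},\ r\ne0,Q-1,\\
3\sigma_{w+j},& m+n\text{ even},\ r=0,Q-1 .
\end{cases}
\end{equation}
This mask depends only on $M$, and $0\le u<192w^2$.

Every bond has exactly one labeled end, so its offset is $\nu=\pm3\sigma_a+e$, where $e\in\{-1,0,1\}$ is the change of the digit along the bond. From $\nu$ we recover $e$, $a$ and the sign, and the sign tells which end is labeled. This gives the column $j$ of the bond. As $w$ and $Q$ are even, each label with $a\ge w$ occurs on only one site of the $w\times Q$ unit cell, so $\nu$ also tells whether a vertical bond is a reset bond. All the phases above are therefore functions $\theta_\mu(\nu)$. In each direction, the labels with $a<w$ contribute at most $6w$ offsets and the others at most $2w$. Hence $|S_\mu|\le8w$.

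\emph{Waveform.} We verify (\ref{eq:crit}) by a standard fourth-moment argument \cite{Rudin1960}. In the set $\{\pm\sigma_a\}$, differences of elements of equal sign have modulus below $2\ell^2$, and the others have modulus at least $4\ell^2$. Together with the uniqueness of sums, this shows that each non-zero difference occurs at most twice.

Split $P=P_{-1}+P_0+P_1$ according to $e$. Applying the Cauchy--Schwarz inequality to each Fourier coefficient of $|P_e|^2$ gives $\la|P_e|^4\ra\le3\la|P_e|^2\ra^2$. H\"older's inequality, $\la|P_e|^2\ra^3\le\la|P_e|\ra^2\la|P_e|^4\ra$, then yields $\la|P_e|\ra^2\ge\la|P_e|^2\ra/3$. Moreover
\begin{equation}
P_e(s)=\frac13\sum_{k=0}^2\re^{-2\pi\ri ek/3}P(s+2\pi k/3),
\end{equation}
so that $\la|P|\ra\ge\la|P_e|\ra$. One of the three parts carries at least a third of $\sum|\alpha_\nu|^2$, and therefore
\begin{equation}
\la|P|\ra\ge\frac13\Big(\sum_\nu|\alpha_\nu|^2\Big)^{1/2}\ge\frac{\sum_\nu|\alpha_\nu|}{3\sqrt{8w}} .
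\end{equation}
The targets $c_\nu=\re^{\ri\theta_\mu(\nu)}/(9\sqrt w)$ thus satisfy (\ref{eq:crit}) with $\rho=\sqrt8/3<1$ and $D=192w^2$. Synthesizing $F_x$ and $F_y$ separately completes the construction.

\subsubsection{BOUND FOR UNIFORM FLUX:}

We prove the upper bound in (\ref{eq:R2}). The use of determinants follows the rectification argument of additive number theory \cite{Bilu1998}. Let $\eta>0$ and $Z=\max(|S_x|,|S_y|)$. By (\ref{eq:parseval}), $Z\le\eta^{-2}$, so it suffices to show that $M<5^Z$.

Introduce orthonormal vectors $\bm e^\mu_\nu$, one for each direction $\mu$ and each $\nu\in S_\mu$. Assign to every plaquette the vector
\begin{equation}
\bm a=\bm e^x_{\nub}-\bm e^x_{\nut}+\bm e^y_{\nur}-\bm e^y_{\nul} .
\end{equation}
These integer vectors have $|\bm a|^2\le4$ and span at most $2Z-2$ dimensions. With $\bm\theta$ the vector of all phases, each satisfies $\bm a\cdot\bm\theta\equiv\phi\pmod{2\pi}$.

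Let $\bm\xi$ be the point of their convex hull nearest to the origin. By Carath\'eodory's theorem, $\bm\xi=\sum_{i=1}^kt_i\bm a_i$ with $t_i>0$, $\sum t_i=1$ and affinely independent $\bm a_i$, so that $k\le2Z-1$. The extended vectors $(\bm a_i,1)$ are linearly independent and have length at most $\sqrt5$.

Suppose first that $\bm\xi=0$, i.e.\ $\sum t_i(\bm a_i,1)=(\bm 0,1)$. Choose a non-zero $k\times k$ minor $\Delta$ of this integer system. Cramer's rule shows that all $\Delta t_i$ are integers, and Hadamard's inequality gives $|\Delta|\le5^{k/2}$. Then
\begin{equation}
\Delta\,\phi\equiv\sum_i\Delta\, t_i\,\bm a_i\cdot\bm\theta=0\pmod{2\pi},
\end{equation}
so that $q\le|\Delta|<5^Z$.

Suppose now that $\bm\xi\ne0$. Minimality and $t_i>0$ imply $\bm a_i\cdot\bm\xi=|\bm\xi|^2$ for all $i$. Any linear relation between the $\bm a_i$ would then be an affine one. They are thus linearly independent, $k\le2Z-2$, and their integer Gram matrix has $\det G\ge1$. With $\bm 1=(1,\dots,1)^T$, the relation $G\bm t=|\bm\xi|^2\bm 1$ gives $\bm 1^TG^{-1}\bm 1=|\bm\xi|^{-2}$. Hadamard's inequality for the Gram matrix of the extended vectors yields
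\begin{equation}
5^k\ge\det(G+\bm 1\bm 1^T)=(1+|\bm\xi|^{-2})\det G ,
\end{equation}
so that $|\bm\xi|\ge5^{1-Z}$.

On the other hand, sum $\bm a$ over a block of $L'\times L'$ plaquettes, for any finite $L'\le L$. The interior bonds cancel. In each direction there remains the difference of two vectors whose non-negative entries sum to $L'$, and this difference has squared length at most $2L'^2$. The mean of $\bm a$ over the block thus has length at most $2/L'$. It lies in the convex hull, so $L'\le2/|\bm\xi|$, and therefore $L\le2\cdot5^{Z-1}<5^Z$. In both cases $M<5^Z$.

\subsubsection{ARBITRARY FLUX PATTERNS:}

To realize (\ref{eq:R3}), put $N=2q$ and $s_k=2\pi k/N$. For even $N$, completing the square in the quadratic Gauss sum gives
\begin{equation}
\re^{\ri\pi\nu^2/N}=\frac{\re^{\ri\pi/4}}{\sqrt N}\sum_{k=0}^{N-1}\re^{-\ri\pi k^2/N}\re^{\ri\nu s_k}.
\end{equation}
On the interval $I_k$ of length $2\pi/N$ centered at $s_k$, one has $|P(s_k)|\le\frac{N}{2\pi}\int_{I_k}|P|+\frac12\int_{I_k}|P'|$ \cite{Gallagher1967}. We sum over $k$ and use Bernstein's inequality. For $P$ of degree below $N$, this gives
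\begin{align}
\Big|\sum_\nu\alpha_\nu\re^{\ri\pi\nu^2/N}\Big|&\le\frac{1}{\sqrt N}\sum_k|P(s_k)|\nonumber\\
&\le(1+\pi)\sqrt N\,\la|P|\ra .
\end{align}
The amplitudes (\ref{eq:R3}) therefore satisfy (\ref{eq:crit}) with $\rho=\sqrt2(1+\pi)/6<1$.

For the converse, (\ref{eq:parseval}) shows that a protocol with $\eta>q^{-1/2}$ has at most $Z=q-1$ offsets per direction. Number them from $1$ to at most $Z$. The numbers on the bottom, left and top bonds of a plaquette determine the number on its right bond, and also its flux rounded to a multiple of $2\pi/q$. Whatever the mask and the waveform, this rule is one of at most $(Zq)^{Z^3}$ tables.

The table, the numbers on the $L(L+1)$ horizontal bonds and those on the $L$ leftmost vertical bonds fix the whole rounded pattern. The fraction of patterns that can occur is thus at most
\begin{equation}
(Zq)^{Z^3}Z^{2L}\,(1-1/q)^{L^2},
\end{equation}
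which tends to zero as $L\to\infty$.

\subsubsection{HEXAGONAL LATTICE:}

Here $\kappa_\mu=\hbar^{-1}\bm d_\mu\cdot\int^t\rd t'\bm F(t')$, and $\bm d_1+\bm d_2+\bm d_3=0$ imposes the single constraint $f_1f_2f_3=1$. Take the square-lattice targets, of modulus $\eta$, for $\mu=1,2$, and the target $c_0=\eta$ for $\mu=3$. Construct the three waveforms (\ref{eq:moebius}) with common $D$, $D'$ and $N$. The M\"obius map sends the unit circle onto itself, so in each case we can choose $z_0$ such that $f(\pm2\pi)=1$.

We divide the period into three slots of duration $4\pi/\omega$. In slot $\mu$, direction $\mu$ follows its own waveform $f$, and the other two follow $\re^{\ri N|s|}$ and $\bar f\re^{-\ri N|s|}$. For $s>0$ the function $f$ contains only frequencies $\ge-D'$, and for $s<0$ only frequencies $\le D'$. Since $N-D'>D$, the other two directions receive no contribution at $|\nu|\le D$. All phases return continuously to their initial values after each slot, so the force is bounded and has zero mean. Each direction thus obtains exactly one third of its target amplitudes.

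\end{document}
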